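# Strong Renaming in Sub-Logarithmic Time with Byzantine or Crash Faults

Claude

*Autonomous unpublished manuscript*

**Abstract.** In strong renaming, $N$ processes with distinct ids from $\{1,\dots,N_{max}\}$ must choose distinct names from $\{1,\dots,N\}$. We give deterministic algorithms for this problem in synchronous message-passing systems with up to $t$ faults. The first tolerates $t<N/3$ Byzantine processes, which may forge ids, and takes $O(\log\log N+\log\log^* N_{max})$ steps. For unbounded ids it takes $O(\log N)$ steps. Tight namespace and optimal fault tolerance can therefore be obtained together without consensus. The second algorithm tolerates any number of crashes and takes $O(\log\log\log N+\log\log^* N_{max})$ steps. For ids of polynomial or exponential size, this improves on the deterministic bound of $O(\log N)$, which is optimal for comparison-based algorithms, and on the randomized bound of $O(\log\log N)$. Finally, we prove that the $\log\log^* N_{max}$ term of the second algorithm is necessary.

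## I. Introduction

Renaming asks $N$ processes, each holding a unique id from a large range, to choose distinct names from a small one. The problem is called *strong* renaming when only $N$ names are available. This is the version needed to match $N$ servers to $N$ resources, or to run a protocol that assumes processes numbered from $1$ to $N$.

We study the number of communication steps that strong renaming takes in a synchronous system. With crash faults, the classical answer is $\Theta(\log N)$ [6], but the lower bound applies to algorithms that only compare ids. With Byzantine faults, the known deterministic algorithms either use extra names [8, 17], tolerate only $O(\sqrt N)$ faults [8], or have step bounds at least linear in $N$ [17]. Denysyuk and Rodrigues [8] asked whether tight namespace and optimal fault tolerance can be achieved without consensus. The natural routes to a faster algorithm meet the following obstacles.

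- Agreement on the set of ids takes a number of steps linear in $t$. Approximate agreement on ranks is cheaper, but it must reduce an error of order $N$ to less than one.
- Hashing can assign names in a polylogarithmic number of rounds. However, processes see different sets of ids, and resolving the conflicts after every round is slower than ranking.
- Byzantine processes can make more than $N$ ids look genuine. Names cannot be reserved for all of them, and no process can simply tell the others which ids to discard.

Our main tool addresses the first two obstacles. We show that $T$ rounds of a *monotone* hashing procedure can be executed in $O(\log T)$ communication steps. Each process obtains $T+1$ nested views of the system and simulates the procedure locally, using a larger view for each further round.

For the third obstacle, processes abandon their ids and take over ids that they know to be bogus. Faulty processes are forced to do the same. We prove that a constant number of such phases removes all but a constant number of the surplus ids.

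### Contributions

Our first contribution is a strong renaming algorithm for $N>3t$ Byzantine faults with step complexity
$$O\big(\min\{\log N,\ \log\log N+\log\log^* N_{max}\}\big).$$
It uses no randomization, cryptography or knowledge of the senders' ids. This answers the question of [8] for renaming without the order-preservation requirement.

Our second contribution is a strong renaming algorithm for any number of crashes with step complexity
$$O\big(\min\{\log N,\ \log\log\log N+\log\log^* N_{max}\}\big).$$

Our third contribution is a lower bound showing that the latter is optimal whenever $\log^* N_{max}\ge\log\log N$. We do not have a matching lower bound for smaller id ranges.

The algorithms use fixed tables whose existence is proved by the probabilistic method. One choice of tables works for all executions. We optimize neither local computation nor constant factors, and the constants are large.

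### Paper Organization

Section II defines the model and Section III reviews earlier results. Section IV develops the simulation from nested views. Sections V and VI present the algorithms for Byzantine faults and for crashes. Section VII gives the lower bound and Section VIII concludes.

## II. Model and Problem Definition

We use the model of [8, 17]. There are $N$ processes, connected pairwise by reliable links, that proceed in synchronous steps. Each process labels its links $1,\dots,N$, with link $N$ leading to itself. The labels of different processes are unrelated. A receiver learns the link on which a message arrives and nothing else about its sender. Initially, a correct process knows $N$, $t$, $N_{max}$ and its own unique id.

In the *Byzantine model*, $N>3t$ and up to $t$ processes behave arbitrarily. In the *crash model*, up to $t<N$ processes stop, and a process may reach any subset of the others in the step in which it stops. A process is *live* if it is correct (Byzantine model) or has not yet stopped (crash model).

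Write $[M]=\{1,\dots,M\}$. Renaming with a namespace of size $M$ requires:

- *Validity:* the names output by correct processes lie in $[M]$.
- *Termination:* all correct processes output a name.
- *Uniqueness:* different correct processes output different names.

Strong renaming is the case $M=N$. Logarithms are to base 2, and iterated logarithms inside asymptotic bounds are taken to be at least 1.

## III. Related Work

Attiya et al. [3] introduced renaming for asynchronous systems. We restrict the discussion to synchronous message passing.

For crash faults, Chaudhuri, Herlihy and Tuttle [6] solve strong renaming in $O(\log N)$ steps and prove a matching bound for comparison-based algorithms. Okun [16] preserves the order of the ids within the same time by using approximate agreement. Alistarh et al. [1] make the time logarithmic in the actual number of crashes. The randomized Balls-into-Leaves algorithm [2] takes $O(\log\log N)$ steps with high probability.

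For Byzantine faults, Okun, Barak and Gafni [17] obtain $2N$ names in $O(\log N)$ steps for $N>3t$. They obtain $N$ names in $O(N\log^2\lceil N_{max}/N\rceil)$ steps for any $t<N$. They also show that, with unbounded ids, no bound on the number of steps is possible if $t\ge (N+N \bmod 3)/3$. This is the sense in which $N>3t$ is optimal, up to rounding. Denysyuk and Rodrigues [8] obtain $N+t-1$ order-preserving names in $O(\log t)$ steps for $N>3t$, and $N$ names in constant time for $N>t^2+2t$. Their randomized algorithms [9] tolerate $t<N$, assuming a non-rushing adversary or cryptographic commitments. Bai et al. [4] use randomization to reduce the communication cost of strong renaming.

We use several ideas from other settings. Our nested views come from approximate agreement [10] on membership bits, and resemble graded broadcast [11]. The hashing scheme of Lemma IV.4 and its analysis are essentially due to Berger et al. [5], who used it to assign workers to tasks. Chlebus and Kowalski [7] use expanders for renaming in shared memory. Letting the remaining contenders try more and more bins is a technique of parallel load balancing [12]. We shorten ids with Linial's color reduction [13], and our choice of sublists without communication is in the spirit of Maus and Tonoyan [14]. The new ingredients are the simulation of Lemma IV.3 and the removal of surplus ids in Section V.

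## IV. Renaming from Nested Views

### A. Ladders

Suppose that each live process has a finite input set. A *ladder of height $H$* gives each process $p$ that is still live sets $S^p_0\subseteq\dots\subseteq S^p_H$, called levels, such that:

- **(L1)** $S^p_i\subseteq S^q_{i+1}$ for all live $p,q$ and all $i<H$.
- **(L2)** An element of all the inputs belongs to $S^p_0$.
- **(L3)** An element of $S^p_H$ belongs to some input. In the Byzantine model, it belongs to the inputs of more than half of the correct processes.

An input may also be a pair of sets, in which case all inclusions are componentwise.

### B. Sieves

A *sieve* is a centralized procedure that assigns names to *requests*. Each request has an integer *key*. A sieve of depth $T$ consists of $T$ layers. A layer specifies disjoint sets of names, called *bins*, and the bins that each request *probes*.

A *state* $(W,O)$ consists of the waiting requests and the occupied names. A layer acts on all its bins simultaneously. If a bin has an unoccupied name and is probed by a waiting request, then its smallest unoccupied name is *awarded* to those of its waiting probers that have the smallest key. The awarded names join $O$. The requests that receive an award are *served* and leave $W$.

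Processes that run a sieve from different states may obtain conflicting awards. Algorithm 1 avoids these conflicts.

> **Algorithm 1: Pick.** Process $p$ has a ladder of states $S_i^p=(W^p_i,O^p_i)$ for $0\le i\le T$, and a request $r_p\in W_0^p$.
>
> 1. For $i=1,\dots,T$, run the first $i$ layers from $S_i^p$.
> 2. Stop at the first $i$ for which this run serves $r_p$, and return the smallest name awarded to $r_p$.
> 3. If there is no such $i$, return nothing.

### C. Correctness

The lemmas are proved in Appendix A. First, the cost of a ladder is logarithmic in its height.

**Lemma IV.1.** In either model, a ladder of height $H\ge1$ can be built in $O(\log (H+1))$ steps.

Next, adding requests or occupied names to a state never helps a request and never frees a name.

**Lemma IV.2.** If one state is contained in another, this remains true after a layer is applied to both.

**Lemma IV.3.** If live processes with distinct keys obtain names from Pick, these names are distinct. The name of $p$ lies outside $O_0^p$, in a bin probed by $r_p$. If the sieve serves $r_p$ from some state containing $S_T^p$, then $p$ obtains a name.

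The next sieve needs no spare names.

**Lemma IV.4.** For all $U,M$ there is a sieve with requests $[U]$, each its own key, and names $[M]$, with the following property. From any state $(W,\emptyset)$ with $|W|\le M$, and for any power of two $k\le M$, fewer than $k$ requests wait after the first
$$O\big(\log(2M/k)\cdot\log(2(U+M)/k)\big)$$
layers. In particular, all requests are served within $O(\log^2(U+M))$ layers.

Ladders also speed up the reduction of large ids.

**Lemma IV.5.** In either model, the live processes can obtain distinct ids in a range of size $O(N^4)$ in $O(\log\log^* N_{max})$ steps.

**Theorem IV.6.** Renaming can be solved in $O(\min\{\log N,\log\log N+\log\log^* N_{max}\})$ steps with $M=N$ in the crash model, and with $M=2N$ in the Byzantine model.

*Proof.* The processes apply Lemma IV.5 and broadcast their new ids. They build a ladder on the sets of received ids, accepting one id per link. They then run Pick with the sieve of Lemma IV.4 and no occupied names.

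**Validity and uniqueness.** Both follow from Lemma IV.3.

**Termination.** By (L2), every correct id is in every level. By (L3), a level has at most $M$ elements. In the Byzantine model this is because each element lies in more than half of a family of sets of size at most $N$. Thus every correct process obtains a name. The sieve has depth $O(\log^2N)$, so its ladder takes $O(\log\log N)$ steps.

For the bound $O(\log N)$, keep the original ids and use $M$ layers, each with the single bin $[M]$ probed by all requests. ∎

### D. Complexity Analysis

Pick uses no communication. Every step uses $N^2$ messages, each of length polynomial in $N$ and $\log N_{max}$.

## V. Strong Byzantine Renaming

The algorithm has three parts. First, Theorem IV.6 gives the correct processes distinct values in $[M]$, where $M=2N$. We call these values *slots*. Second, a constant number of *merging phases* reduce the number of slots in use to $N+O(1)$. Third, the remaining slots are converted to names.

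### A. Publishing

Before the first phase, each process broadcasts its slot, and each receiver records one slot per link. Links start out *open*. A process permanently *closes* a link when it detects a fault, such as a missing or malformed message. Closing a link affects only these records: ladders always use all $N$ links.

To *publish* a payload, every process broadcasts its slot together with the payload. A correct process $p$ then proceeds as follows.

1. It closes each link whose message does not carry the recorded slot or fails the test prescribed for that payload. We say that $p$ *holds* the messages on the links that are still open.
2. It joins a ladder of height 3 on the held messages, and obtains $A_0^p\subseteq\dots\subseteq A_3^p$.
3. It closes each link whose message is not in $A_0^p$.

A message is *supported* if more than half of the correct processes hold it. It is *solid* if it lies in $A_0^p$ for some correct $p$. Every $A_1^p$ contains all solid messages, and every $A_3^p$ contains only supported messages. All links that remain open carry solid messages.

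### B. Merging Phase

In each phase, a process lists slots that it knows are not used by correct processes. Some slots with long lists are selected, and their owners must move to listed slots. The following sieve chooses the destinations.

**Lemma V.1.** Fix $\varepsilon,\gamma_0\in(0,1]$. For every $M\ge2$ there are a number $\gamma\le\gamma_0$, with $\gamma=\Omega(1/\log^3M)$, and a sieve of depth $T=O(\log^4M)$ as follows. A request is a pair $(y,L)$ with key $y\in[M]$ and list $L\subseteq[M]$. It probes only singleton bins contained in $L$. Let $(W,O)$ be a state, let $Q$ contain all lists in $W$, and put $k=|W|+|O\cap Q|$. In the run from $(W,O)$:

- **(a)** at most $\gamma k$ keys have an unserved request with $|L|\ge2k$;
- **(b)** if $k\le\gamma M$, all requests with $|L|\ge\varepsilon M$ are served.

Put $B=1001$, $\kappa=8(B+1)$ and $\gamma_0=1/(2\kappa)$. The constant $\varepsilon$ and the constant number $P$ of phases are fixed in Section V-D.

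At the start of a phase, let $s_p$ be the slot of $p$, and let $V_p$ be the set of slots on its open links. A *card* is a pair $\alpha=(y,V)$ of a slot and a set of slots. A *receipt* consists of a slot and a set of at most $N$ cards. For sets $A,A'$ of receipts, define $\mathrm{List}(\alpha,A,A')$ to be the set of slots $z$ such that

- $z$ is the slot of a receipt in $A$, and
- either $z\notin V$, or no receipt in $A'$ with slot $z$ includes $\alpha$.

> **Algorithm 2: One merging phase at process $p$.**
>
> **1. Card.** Publish $\alpha_p=(s_p,V_p)$.
>
> **2. Receipt.** Publish the set of cards that $p$ held. Let $A^p_0,\dots,A^p_3$ be the resulting ladder of receipts.
>
> **3. Request.** Publish $r_p=(s_p,L_p)$, where $L_p=\mathrm{List}(\alpha_p,A_2^p,A_0^p)$.
> *Test:* on a link whose card was $\alpha$, the list must contain $\mathrm{List}(\alpha,A_1^p,A_1^p)$, and may contain only slots of receipts in $A_3^p$.
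>
> **4. Selection.** Consider level 1 of the ladder of requests.
> - A slot is *eligible* if it has between 1 and $B$ requests there. Its *length* is the size of the shortest of their lists.
> - Sort the eligible slots by decreasing length, breaking ties by slot. Let $h_p$ be the largest $h$ such that the $h$-th slot has length at least $\kappa h$, or 0 if there is none. Let $R_p$ consist of the first $h_p$ slots.
> - Let $W_p$ be the requests in this level with slots in $R_p$. Let $O_p$ consist of $R_p$ and all ineligible slots.
> - Build a ladder on $(W_p,O_p)$, numbering its levels $S_i^p=(W_i^p,O_i^p)$ from $-1$ to $T+1$.
> - If $r_p\in W_0^p$, run Pick. If it returns a slot, this is the new slot of $p$. In all other cases the new slot is $s_p$.
>
> **5. Move.** Publish the new slot as a payload, under the old slot.
> *Test,* on a link with request $r$, old slot $y$ and new slot $z$:
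> - if $z\ne y$, require $r\in W_{T+1}^p$ and $z\notin O_{-1}^p$;
> - if $z=y$, reject when $r\in W_{-1}^p$ and the sieve serves $r$ from $S_{T+1}^p$.
>
> Record the new slots of the links that remain open.

### C. Naming Phase

After $P$ merging phases, the processes build a ladder on the sets $V_p$. They run Pick on their slots, using Lemma IV.4 with $N+32\kappa$ names.

They then perform $32\kappa$ cleanup steps. In the $j$-th, every process broadcasts its current name. A process named $N+j$ switches to the smallest name in $[N]$ that it did not receive on its other $N-1$ links.

### D. Correctness

Lemma V.1 and the lemmas below are proved in Appendix B.

At the start of a phase, let $w(z)$ be the fraction of correct processes $p$ with $z\in V_p$. Let $\mu(z)\ge w(z)$ be the average number of open links with slot $z$ at a correct process. Define
$$Q=\{z:w(z)>1/2\},\qquad d=|Q|-N,\qquad m=\sum_{z\in Q}(1-w(z)).$$
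We regard $Q$ as the set of slots in use and $d$ as the surplus. The number $m$ is the average of $|Q\setminus V_p|$ over the correct processes.

A *move* is a pair $(y,z)$, with $z\ne y$, such that some correct process changes the record of an open link from $y$ to $z$. Its *source* is $y$ and its *target* is $z$.

**Lemma V.2.** After every phase, the correct processes have distinct slots, and all links between them are open and have the true slots recorded. No slot ever enters $Q$.

A slot is *lost* in a phase if it leaves $Q$. A request is *burnt* if it is supported but not solid, so that all links on which it is held get closed. Let $F$ be the number of burnt requests. The *progress* of the phase is
$$X=F+(\text{number of lost slots}).$$
A slot is *touched* if it has a burnt request or is the source or target of a move.

**Lemma V.3.** There is an absolute constant $C\ge1$, independent of $\varepsilon$, such that in every phase with $d>32\kappa$ we have $d\le m\le CX$, and at most $CX$ slots are touched.

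With $C$ as in the proof of this lemma, set
$$\theta=\frac1{48C},\quad \varepsilon=\frac\theta6,\quad \delta=\frac\theta{6C},\quad J=\lceil40C\rceil+1,\quad P=\lceil4/\delta\rceil(J+1).$$

Lemma V.3 is not enough by itself, because faulty processes might burn requests without losing slots. Burning closes links, however, and the receipts force a slot with few links to submit a long list.

Call a slot $z\in Q$ *weak* if $w(z)<1-\theta$, and *light* if $\mu(z)<1-\theta$. Call a phase *quiet* if $X\le\delta N$.

**Lemma V.4.** In a quiet phase with $d>32\kappa$, no weak slot is a target. The number $u$ of light slots that are not lost satisfies $u\le\gamma CX$. Moreover, $u=0$ if $CX\le\gamma M$.

Together, these lemmas bound the number of phases.

**Lemma V.5.** After $P$ phases, $|Q|\le N+32\kappa$.

**Theorem V.6.** For $N>3t$, strong renaming with Byzantine faults can be solved deterministically in $O(\min\{\log N,\log\log N+\log\log^* N_{max}\})$ steps.

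*Proof.* **Termination.** By Lemma V.2, (L2) and (L3), each level of the last ladder contains all correct slots and is contained in $Q$. By Lemma V.5, it has at most $N+32\kappa$ elements. Lemmas IV.3 and IV.4 thus give every correct process a name. The steps are counted below.

**Validity.** A process with a name above $N$ replaces it during cleanup. This is possible because its other links exclude at most $N-1$ names.

**Uniqueness.** The names returned by Pick are distinct by Lemmas V.2 and IV.3. In each cleanup step at most one correct process changes its name, and it avoids the current names of all other correct processes. ∎

### E. Complexity Analysis

A merging phase builds four ladders of constant height and one of height $O(\log^4N)$, so it takes $O(\log\log N)$ steps. So does the naming phase. Since $P$ is constant, adding the cost of Theorem IV.6 gives the stated bound. After the slots are first assigned, messages have length polynomial in $N$.

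## VI. Faster Renaming with Crash Faults

In the crash model we can use lower ladders. If few processes crash, approximate agreement converges quickly, as also exploited in [1]. If many crash, there are many spare names, and the following much shallower sieve applies.

**Lemma VI.1.** There is a constant $c>0$ with the following property. Let $R\ge4$, $U\ge2$, $0<\varepsilon\le1$ and $T\ge\log\log R$. Consider requests $(x,L_1,\dots,L_T)$ with key $x\in[U]$ and lists $L_i\subseteq[R]$ of size at least $\varepsilon R$. There is a sieve of depth $T$ with names $[T]\times[R]$, in which such a request probes only singletons $\{(i,a)\}$ with $a\in L_i$. With no names initially occupied, it serves every set of at most $c\varepsilon^2R/\log(UR)$ requests with distinct keys.

Assume that $N$ exceeds a suitable constant, since Theorem IV.6 suffices otherwise. Put $\lambda=\lceil\log N\rceil$. The algorithm has three phases.

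**Compression.** Apply Lemma IV.5 and broadcast the ids. Build a ladder and run Pick with Lemma VI.1, taking $\varepsilon=1$, full lists, $R=O(N\log N)$ and depth $\lceil\log\log R\rceil$. The live processes now have distinct ids in a range of size $U=O(N\log^2N)$.

**Claims.** Take the sieve of Lemma IV.4 with $M=N$. Its depth is $T_1=O(\log^2N)$, and fewer than $N/\lambda^6$ requests wait after its first $T_0=O((\log\log N)^2)$ layers.

Broadcast the ids. Let $g_p(z)$ be 1 if $p$ received $z$, and 0 otherwise. For $\lceil2\log(T_0+2)\rceil$ steps, exchange these values and replace $g_p(z)$ by the midpoint of the smallest and largest values received for $z$. In five further steps, use the mean of the received values instead.

Run Pick on the sets $S_i^p=\{z:g_p(z)\ge1/(i+1)\}$, for $0\le i\le T_1$. A process with id $x$ that obtains a name at index $i$ broadcasts a claim for that name, tagged $(i,x)$. It keeps the name unless it receives a claim for the same name with a lexicographically smaller tag. Live processes that keep no name are *left over*.

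**Completion.** Put $T=\lceil\log\log N\rceil$, $R=\lfloor N/(4\lambda T)\rfloor$ and $\varepsilon=1/(4\lambda)$. Divide $[N]$ into consecutive *regions* of $R$ names, ignoring the remainder. A region is *poor* for $p$ if fewer than $\varepsilon R$ of its names are unclaimed in the messages that $p$ received.

Each process broadcasts its poor regions and takes the union of the sets it receives. The processes build a ladder $Y_0^p,\dots,Y_T^p$ on these unions. Let $\rho_p(i)$ be the $i$-th smallest region outside $Y_i^p$.

A left-over process broadcasts a request whose list $L_i$ consists of the positions in $\rho_p(i)$ for which it received no claim. All processes build a ladder on the received requests. Each left-over process runs Pick with Lemma VI.1. On obtaining $(i,a)$, it outputs the name at position $a$ of $\rho_p(i)$.

### A. Correctness

Lemma VI.1 and the next lemma are proved in Appendix C.

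**Lemma VI.2.** The kept names are distinct. Either no process is left over, or fewer than $N/\lambda^6$ processes are left over and at least $N/\lambda$ names are claimed by nobody.

**Theorem VI.3.** For any $t<N$, strong renaming with crash faults can be solved deterministically in $O(\min\{\log N,\log\log\log N+\log\log^* N_{max}\})$ steps.

*Proof.* By Lemma VI.2, only the case with left-over processes needs attention.

**Termination.** Let $b$ be the number of regions with at least $\varepsilon R$ names claimed by nobody. Then $N/\lambda\le bR+\varepsilon N+R$, so $b\ge3T-1\ge T$. These regions are poor for nobody, and hence $\rho_p(i)$ exists by (L3).

By (L2), the region $\rho_p(i)$ is not poor for $p$, so $|L_i|\ge\varepsilon R$. Finally, $c\varepsilon^2R/\log(UR)=\Omega(N/(\lambda^4T))$ exceeds $N/\lambda^6$. Thus every correct left-over process obtains a name.

**Validity.** All claimed names and all regions lie in $[N]$.

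**Uniqueness.** The claim for a kept name reached every live process, so left-over processes avoid that name. Suppose that left-over processes $p,q$ obtain $(i,a)$ and $(j,a')$. If $i=j$, then $a\ne a'$ by Lemma IV.3, and their names differ. If $i<j$, then $Y_i^p\subseteq Y_j^q$, which implies $\rho_p(i)<\rho_q(j)$. ∎

### B. Complexity Analysis

After Lemma IV.5, every ladder built by Lemma IV.1 has height $O(\log\log N)$, and the claims phase takes $O(\log T_0)$ steps. These parts take $O(\log\log\log N)$ steps in total. The alternative bound $O(\log N)$ comes from Theorem IV.6.

## VII. Lower Bound

The next theorem combines the sandwich failure pattern of [6] with the shift-graph argument used for coloring in [13]. It is proved in Appendix D.

**Theorem VII.1.** If a deterministic $r$-step renaming algorithm with namespace $[M]$ tolerates $N-2$ crashes, then
$$3^r\ge\min\{N,\ \log^* N_{max}-\log^* M\}.$$

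With Theorem VI.3, it follows that strong renaming with any number of crashes takes $\Theta(\min\{\log N,\log\log^* N_{max}\})$ steps whenever $\log^* N_{max}\ge\log\log N$.

## VIII. Conclusions

For ids of polynomial size, deterministic strong renaming takes $O(\log\log N)$ steps with $t<N/3$ Byzantine faults, and $O(\log\log\log N)$ steps with any number of crashes. Even with unbounded ids, a tight namespace under Byzantine faults takes only $O(\log N)$ steps.

It remains open whether strong renaming from a polynomial id range needs more than a constant number of steps. We also do not know whether the Byzantine bound can be lowered to the crash bound, or whether explicit tables can achieve the same bounds.

## References

[1] D. Alistarh, H. Attiya, R. Guerraoui, C. Travers. Early deciding synchronous renaming in $O(\log f)$ rounds or less. SIROCCO 2012.

[2] D. Alistarh, O. Denysyuk, L. Rodrigues, N. Shavit. Balls-into-Leaves: Sub-logarithmic renaming in synchronous message-passing systems. PODC 2014.

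[3] H. Attiya, A. Bar-Noy, D. Dolev, D. Peleg, R. Reischuk. Renaming in an asynchronous environment. J. ACM 37(3), 1990.

[4] S. Bai, X. Fu, Y. Wang, Y. Wang, C. Zheng. Robust and scalable renaming with subquadratic bits. arXiv:2504.21382.

[5] A. Berger, W. Kuszmaul, A. Polak, J. Tidor, N. Wein. Memoryless worker-task assignment with polylogarithmic switching cost. arXiv:2008.10709.

[6] S. Chaudhuri, M. Herlihy, M. Tuttle. Wait-free implementations in message-passing systems. Theoretical Computer Science 220(1), 1999.

[7] B. Chlebus, D. Kowalski. Asynchronous exclusive selection. PODC 2008; arXiv:1512.09314.

[8] O. Denysyuk, L. Rodrigues. Order-preserving renaming in synchronous systems with Byzantine faults. ICDCS 2013; arXiv:1205.0477.

[9] O. Denysyuk, L. Rodrigues. Byzantine renaming in synchronous systems with $t<N$. PODC 2013.

[10] D. Dolev, N. Lynch, S. Pinter, E. Stark, W. Weihl. Reaching approximate agreement in the presence of faults. J. ACM 33(3), 1986.

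[11] P. Feldman, S. Micali. An optimal probabilistic protocol for synchronous Byzantine agreement. SIAM J. Computing 26(4), 1997.

[12] C. Lenzen, R. Wattenhofer. Tight bounds for parallel randomized load balancing. STOC 2011.

[13] N. Linial. Locality in distributed graph algorithms. SIAM J. Computing 21(1), 1992.

[14] Y. Maus, T. Tonoyan. Local conflict coloring revisited: Linial for lists. DISC 2020.

[15] C. McDiarmid. On the method of bounded differences. Surveys in Combinatorics, 1989.

[16] M. Okun. Strong order-preserving renaming in the synchronous message passing model. Theoretical Computer Science 411, 2010.

[17] M. Okun, A. Barak, E. Gafni. Renaming in synchronous message passing systems with Byzantine failures. Distributed Computing 20(6), 2008.

## Appendix A

**Proof of Lemma IV.1.** Each process keeps a value $g_p(z)\in[0,1]$ for each element $z$, and transmits only the nonzero values.

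In the crash model, $g_p$ starts as the indicator of the input. In each step, $p$ replaces $g_p(z)$ by the midpoint of the smallest and largest values it receives. All these intervals contain the value of one fixed correct process. Hence the values stay within their previous range, and their spread is at least halved.

In the Byzantine model, the inputs are broadcast first. Process $p$ sets $g_p(z)=1$ if it receives $z$ on at least $N-t$ links, and $g_p(z)=0$ otherwise. An element of all correct inputs gets value 1 everywhere. An element of at most half of the correct inputs arrives on at most $(N+t)/2<N-t$ links, and gets value 0 everywhere.

In each further step, $p$ treats missing values as 0, discards the $t$ smallest and $t$ largest values, and takes the midpoint of the remaining interval. This interval lies within the range of the correct values. It contains the $(t+1)$-th smallest correct value, since there are at least $2t+1$ correct values. The spread is again at least halved.

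After $\lceil\log(H+1)\rceil$ halvings, the sets $S_i^p=\{z:g_p(z)\ge1-i/(H+1)\}$ satisfy (L1)–(L3). ∎

**Proof of Lemma IV.2.** Let $(W,O)\subseteq(W',O')$. Suppose that $r\in W$ is served in some bin from $(W',O')$. This bin has a name outside $O$, and no prober in $W$ has a smaller key than $r$. So $r$ is also served from $(W,O)$.

Suppose that a name $a$ is awarded from $(W,O)$. Its bin has a prober in $W'$, and all smaller names of the bin lie in $O'$. So either $a\in O'$, or $a$ is awarded from $(W',O')$. ∎

**Proof of Lemma IV.3.** Suppose that $p$ stops at index $i$ with name $a$. Its request still waits after $i-1$ layers from $S_{i-1}^p$. By Lemma IV.2, it also waits after $i-1$ layers from any larger state. In particular, $a$ is awarded in layer $i$ itself.

Let another process $q$ stop at $j\ge i$.

- If $j>i$, then $S_i^p\subseteq S_j^q$. So $a$ is occupied after layer $i$ of $q$'s run, and is not awarded in layer $j$.
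- If $j=i$, then $S_{i-1}^p\subseteq S_i^q$. So $r_p$ is waiting at the start of layer $i$ of $q$'s run, and it probes the bin of $a$. If $q$ obtains $a$, its key is therefore at most that of $p$. By symmetry the keys are equal.

This proves distinctness, using (L1) only between levels up to $j$. The second assertion holds by the definition of an award. The third follows from Lemma IV.2. ∎

**Proof of Lemma IV.4.** Use one block of layers for each $k=2^{\lfloor\log M\rfloor},\dots,2,1$. Block $k$ has $\tau=\lceil100\log(2(U+M)/k)\rceil$ layers. Each layer hashes every request and every name, independently and uniformly, to one of $k$ bins.

Fix $k$ requests and $k$ names. Let $Z$ count the pairs (layer, bin) that receive both one of these requests and one of these names. Then $\mathbb E Z\ge(1-1/e)^2\tau k>0.39\tau k$. The count depends on $2\tau k$ independent choices, each of which changes it by at most 1. The bounded differences inequality [15] gives
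$$\Pr[Z<2k]\le\Pr[Z\le\mathbb EZ-\tau k/3]\le e^{-\tau k/9}.$$
There are at most $(e(U+M)/k)^{2k}$ choices of the two sets. So we can fix the block such that $Z\ge2k$ for all of them.

Each award serves one request and occupies one name, so there are always at least as many unoccupied names as waiting requests. Assume inductively that fewer than $2k$ requests wait before block $k$. Suppose that at least $k$ wait afterwards. Choose $k$ of them, and $k$ names that are still unoccupied. Every pair counted by $Z$ then served a request, so the block served at least $2k$ requests. This is a contradiction. Summing the lengths of the blocks gives the bound. ∎

**Proof of Lemma IV.5.** We use the following fact from [13]. For all $\Delta,u\ge2$ there are $u$ subsets of a set of size $O(\Delta^2\log u)$, none of which is contained in the union of $\Delta$ others.

To *reduce* a color in $[u]$ against at most $\Delta$ colors, choose the smallest element of its set that lies in none of the sets of those colors that differ from it. Two different colors remain different if each is reduced against a collection that includes the other. After $O(\log^*u)$ reductions, the range has size $O(\Delta^4)$.

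The processes broadcast their ids and build a ladder of height $H=O(\log^* N_{max})$ on the received ids, one per link. By (L3), each level has at most $2N$ elements. Put $\Delta=2N(H+1)^{2N}$.

For every chain $S_0\subseteq\dots\subseteq S_j$ with $|S_j|\le2N$, and every $x\in S_0$, define a color $c_j(x;S_0,\dots,S_j)$ as follows. Let $c_0=x$. Obtain $c_j$ by reducing $c_{j-1}(x;S_0,\dots,S_{j-1})$ against all colors $c_{j-1}(y;S'_0,\dots,S'_{j-1})$ with $S'_{j-1}\subseteq S_j$. There are at most $\Delta$ such colors.

Each process evaluates these functions on its own id and ladder. By (L1), its $j$-th reduction takes into account the previous color of every other live process. By induction, their colors $c_H$ are distinct. These colors lie in a range whose size has logarithm $O(N\log(H+1))$.

The processes now repeatedly broadcast their colors and reduce against the at most $N$ colors received. One such step gives a range of size $O(N^3\log(H+1))$. A further $O(\log^*H)$ steps give a range of size $O(N^4)$. The total is $O(\log(H+1))$ steps. ∎

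## Appendix B

We begin with a fact about random tuples that is also used in Appendix C.

Let $E$ be a finite ordered set. For each $e\in E$, let $\Gamma_e$ be an independent uniform tuple in $[R]^{D_e}$. Given $I\subseteq E$ and $O\subseteq[R]$, call an entry of $\Gamma_e$ *blocked* if its value lies in $O$ or occurs in $\Gamma_{e'}$ for some $e'\in I$ with $e'<e$. Call $e\in I$ *spoiled* if at least $\varepsilon D_e/2$ of its entries are blocked. Put $\Lambda=\lceil(2/\varepsilon)\log(8(2|E|+R))\rceil$.

**Lemma B.1.** With probability at least $6/7$, all $I,O$ with $|O|+\sum_{e\in I}D_e\le\varepsilon R/20$ satisfy
$$\sum_{e\text{ spoiled}}D_e\le\Lambda(|I|+|O|).$$

*Proof.* Fix such $I,O$, and let $s=|I|+|O|$. Fix $I'\subseteq I$ whose tuples have total length $D>\Lambda s$. Expose the tuples in order. Each entry is blocked with conditional probability at most $\varepsilon/20$. Hence at least $\varepsilon D/2$ of the entries of $I'$ are blocked with probability at most $(\exp(1)/10)^{\varepsilon D/2}\le(8(2|E|+R))^{-s}$.

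There are at most $(2|E|+R)^s$ triples $(I,I',O)$ for each $s$. Summing over $s\ge1$ gives $1/7$. ∎

**Proof of Lemma V.1.** The sieve has two parts. All bins are singletons.

*First part.* Choose $D=O(\gamma^{-1}\log M)$ with $3M^22^{-D}\le M^{-1-4/\gamma}$, where $\gamma$ is specified below. For each key $y$ and each $\ell\in[M]$, form a family $\mathcal F(y,\ell)$ by including each tuple of $[M]^D$ independently with probability $\min\{1,3M/\ell^D\}$.

The probability that $\mathcal F(y,|L|)$ misses $L^D$ for some $y$ and some nonempty $L$ is at most $M2^Me^{-3M}<1/4$.

For a set $A$ of size $k\ge1$, call $y$ *bad* if $\mathcal F(y,\ell)$ meets $A^D$ for some $\ell\ge2k$. Keys are bad independently, each with probability at most $3M^22^{-D}$. So more than $\gamma k$ keys are bad with probability at most $M^{-4k}$. Summing over $A$ and $k$ gives at most $1/7$. Fix families for which neither failure occurs.

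A request $(y,L)$ with $L\ne\emptyset$ takes the first tuple in $\mathcal F(y,|L|)\cap L^D$, and probes its $i$-th entry in layer $i$. Every award serves a request, and each request probes one bin per layer. Hence the set $O'$ of names in $Q$ that are occupied after these layers has size at most $k$. The tuple of an unserved request lies entirely in $O'$. If $1\le k\le M/2$, extending $O'$ to a set $A$ of size $k$ proves (a). For other $k$, (a) is trivial.

*Second part.* Let $T'=\lceil\log M\rceil$, and order $E=[T']\times[M]\times[3M]$ lexicographically. The index $(i,y,j)$ has a random tuple over $[M]$ of length $D_i=2^i\lceil16/\varepsilon\rceil$.

For $|L|\ge\varepsilon M$, call $j$ *good* for $(y,L)$ if, for every $i$, at least $\varepsilon D_i/2$ entries of $\Gamma_{(i,y,j)}$ lie in $L$. By the Chernoff bound, $j$ is good with probability at least $1-\sum_i e^{-\varepsilon D_i/8}\ge1/2$. So some such $(y,L)$ lacks a good $j$ with probability at most $M2^M2^{-3M}\le1/8$. Fix tuples for which good indices always exist and the conclusion of Lemma B.1 holds.

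A request with $|L|\ge\varepsilon M$ takes its first good $j$. In layer $i$ of this part it uses the index $(i,y,j)$, and probes the entries of that tuple that lie in $L$. Other requests probe nothing. Put
$$\Xi=\max\{D_1,\,2\Lambda(T'+1)\},\qquad \gamma=\min\Big\{\gamma_0,\ \frac{\varepsilon}{20(1+T'\Xi)}\Big\}.$$
Then $\gamma=\Omega(1/\log^3M)$, and the total depth is $D+T'=O(\log^4M)$.

Suppose $k\le\gamma M$. Let $k_i$ count the pairs $(y,j)$ of the participating requests that wait before layer $i$. We show by induction that $k_iD_i\le\Xi k$. This holds for $i=1$.

Assume it holds up to $i$, and let $I$ be the set of indices used up to layer $i$. Then $|I|\le kT'$, and
$$|O'|+\sum_{e\in I}D_e\le k(1+T'\Xi)\le\varepsilon M/20.$$
If a request is not served in layer $i$, then each name it probes lies in $O'$, was awarded in an earlier layer of this part, or is probed by a smaller key. Its index is therefore spoiled. Lemma B.1 gives $k_{i+1}D_i\le\Lambda k(T'+1)$, and the induction continues because $D_{i+1}=2D_i$.

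Finally, $\Xi k<M<D_{T'+1}$, so $k_{T'+1}=0$. This proves (b). ∎

**Proof of Lemma V.2.** Assume that the claims hold at the start of a phase. By (L2), a message from a correct process survives publishing whenever it passes the test at all correct processes. Let $x,p$ be correct.

The ladders of receipts satisfy $A_0^x\subseteq A_1^p\subseteq A_2^x\subseteq A_3^p$. Thus $L_x$ passes the request test. Moreover, $L_x$ contains no correct slot. Indeed, for correct $q$ we have $s_q\in V_x$, and the receipt of $q$ lies in $A_0^x$ and includes $\alpha_x$.

If $x$ moves to $z$, then $r_x\in W_0^x\subseteq W_{T+1}^p$ and $z\notin O_0^x\supseteq O_{-1}^p$. So the move passes the test.

Suppose that $r_x\in W_{-1}^p$ and that the sieve serves $r_x$ from $S_{T+1}^p$. Then $r_x\in W_0^x$ and $S_T^x\subseteq S_{T+1}^p$. By Lemma IV.3, $x$ obtains a slot in $L_x$ and moves. So a correct process that stays is never rejected.

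Correct processes that move obtain distinct slots by Lemma IV.3. These slots differ from all old correct slots.

Finally, a slot outside $Q$ has no supported request, so it lies in every $O_p$. A slot in every $O_p$ lies in every $O_{-1}^p$ and cannot be a target. Its value $w$ therefore does not increase. ∎

**Proof of Lemma V.3.** Let $n$ be the number of correct processes, and let $f=N-n<n/2$.

*1. Counting links.* Since $\sum_z\mu(z)\le N$,
$$d+\sum_{z\in Q}(\mu(z)-w(z))\le m.\tag{1}$$
In particular $d\le m$. In any publication, a slot $z$ has at most $2\mu(z)$ supported messages. By (1), at most $m/500$ slots have more than $B$ supported requests.

Each slot of $Q$ that belongs to no correct process uses more than $n/2$ of the $nf$ links from faulty to correct processes. Thus $|Q|\le n+2f<2n$, and $m\le|Q|/2<n$.

Call a correct process *plain* if at most half of the correct processes have its slot on two or more open links at the start of the phase. In each publication, its own message is the only supported message with its slot.

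Let $\varphi$ be the number of correct processes that are not plain. By (1), $\varphi\le2m$. Counting faulty links gives $\varphi/2+(|Q|-n)/2\le f$, and $|Q|-n=f+d$. Hence $\varphi\le f<n/2$.

A supported request $(y,L)$ passed the test at some correct process, with some card $\alpha=(y,V)$. The test guarantees:

- **(i)** $L$ contains the slot of every plain process that did not hold $\alpha$;
- **(ii)** $L$ contains every slot outside $V$ that has a solid receipt.

A slot of $Q$ with no supported request is lost, because its links are closed and it lies in every $O_p$. This includes every slot of $Q$ with no solid receipt. So (ii) gives $|L|\ge|Q\setminus V|-X$.

*2. Many slots have long lists.* We claim that at least $m/8$ correct slots have only lists of size at least $m/16-X$ in their supported requests.

Let $G$ be the set of correct slots $s_x$ that have a supported request with $|L|<n/8$ which passed the test with a card other than $\alpha_x$.

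Suppose first that $|G|\le m/8$. The numbers $|Q\setminus V_x|$ have average $m$ and are less than $2n$. So at least $m/4$ correct processes $x$ have $|Q\setminus V_x|\ge m/2$. At least $m/8$ of their slots lie outside $G$. Every supported list on these slots has size at least $\min\{n/8,m/2-X\}\ge m/16-X$.

Suppose now that $|G|>m/8$. For each slot in $G$, property (i) shows that the other card was held by all but at most $n/8$ of the plain processes, hence by at least three quarters of them. Each such holder has that slot on two open links. By averaging, at least half of the plain processes have at least $|G|/2$ slots on two open links.

Such a process $x$ has $|V_x|\le N-|G|/2$, so $|Q\setminus V_x|\ge m/16$. Its own request is the only supported request on its slot. There are at least $n/4\ge m/8$ such processes, which proves the claim.

*3. The selections nearly agree.* Call a slot *stable* if it has no burnt request. At most $F$ slots are unstable. All correct processes see the same level-1 requests on a stable slot, so they agree on the stable eligible slots and on their order.

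Define $h$ like $h_p$, but using only the stable eligible slots. Then $h\le h_p\le h+F$. The first $h-F$ stable eligible slots lie in every $R_p$. Every $R_p$ lies within the union of the first $h+F$ stable eligible slots and the unstable slots. This union has at most $h+2F$ elements.

Of the correct slots found in part 2, at least $m/8-m/500-F\ge m/16-X$ are stable and eligible. The maximality of $h$ gives $m/16-X<\kappa(h+1)$. Since $m\ge d>32\kappa$, it follows that
$$m\le32\kappa h+32X.\tag{2}$$

Let $W^*=\bigcup_pW_p$, $O^*=\bigcup_pO_p$ and $k=|W^*|+|O^*\cap Q|$. By the request test, all lists in $W^*$ lie in $Q$. A slot that is eligible at some process has at most $B$ solid requests, so $|W^*|\le B(h+2F)+F$.

A slot of $O^*\cap Q$ lies in the union described above, has no supported request, or has more than $B$ supported requests. Together with (2), this gives
$$k\le(B+1)h+m/500+(2B+3)X\le\kappa h/4+\kappa X.\tag{3}$$

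*4. Served slots are lost.* Consider a slot that lies in every $R_p$, and suppose that all its solid requests are served from $(W^*,O^*)$. The slot lies in every $O_p$, so it is not a target. Each open link with this slot carries a solid request. That request lies in every $W_{-1}^p$, and is served from every $S_{T+1}^p$ by (L3) and Lemma IV.2. The link must therefore change its slot or be closed. So the slot is lost.

Suppose that $X<h/4$. Then $k\le\kappa h/2$ by (3). The first $h-F$ stable eligible slots have lists of size at least $\kappa h\ge2k$. By Lemma V.1(a), all but $\gamma k\le h/4$ of them are lost. Thus $X\ge3h/4$, a contradiction.

Hence $h\le4X$. By (2) and (3), $m\le160\kappa X$ and $k\le2\kappa X$. In particular, $X\ge1$.

*5. Few slots are touched.* Each move is a supported message whose source lies in some $R_p$. By (1), the number of moves is at most
$$\sum_{y\in\bigcup_pR_p}2\mu(y)\le2(h+2F)+2m.$$
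We can therefore fix an absolute constant $C$ such that the number of touched slots is at most $CX$, and
$$m\le CX,\qquad k\le CX,\qquad\kappa(h_p+1)\le CX\ \text{ for all correct }p.\tag{4}$$
∎

**Proof of Lemma V.4.** We keep the notation of the previous proof. In a quiet phase, $CX\le\theta N/6=\varepsilon M/2$. Hence $m\le\theta n/4$, and all but $\theta n/2$ correct processes are plain.

Let $y$ be weak. More than $\theta n$ correct processes hold no card with slot $y$, and more than $\theta n/2>\varepsilon M$ of them are plain. By (i), every supported list on $y$ has size at least $\varepsilon M$.

By (4), $\varepsilon M\ge\kappa(h_p+1)$. So if $y$ is eligible at $p$, the maximality of $h_p$ forces $y\in R_p$. Thus $y$ lies in every $O_p$ and is not a target.

A light slot is weak and has at most one supported request. If it has no solid request, all its links are closed and it is lost. Otherwise it is eligible everywhere and lies in every $R_p$. By part 4 of the previous proof, it is then lost if its request is served from $(W^*,O^*)$.

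Its list has size at least $\varepsilon M\ge2k$. Both bounds on $u$ now follow from Lemma V.1 and $k\le CX$. ∎

**Proof of Lemma V.5.** Suppose the lemma fails. Since $Q$ only shrinks, $d>32\kappa$ throughout.

At most $2N$ slots are ever lost. Each burnt request closes more than half a link per correct process on average, so at most $2N$ requests are ever burnt. The total progress is thus at most $4N$, and fewer than $4/\delta$ phases are not quiet. By the choice of $P$, there are $J+1$ consecutive quiet phases. Number them $0,\dots,J$, and index their quantities accordingly. They lose at most $d_0\le m_0$ slots in total.

Fix $j\in\{J-1,J\}$ and put $\sigma_j=X_0+\dots+X_{j-1}$. We show that
$$\sigma_j\le4u_j.\tag{5}$$

First, $m$ cannot fall quickly. A lost slot decreases $m$ by less than $1/2$. For a slot that stays in $Q$, the value $w$ can increase only if the slot is a target, and then by at most $\theta$, by Lemma V.4. Hence $m_i\ge m_0/2-\theta C\sigma_j$ for $i<j$. Summing the inequalities $m_i\le CX_i$ over $i<j$ gives
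$$m_0\le2C(1/j+\theta)\,\sigma_j.\tag{6}$$

Second, we bound the number of burnt requests. Let $Z\subseteq Q_0$ be the set of slots touched in phases $0,\dots,j-1$, so that $|Z|\le C\sigma_j$. Consider the sum $\sum_{z\in Z}\mu(z)$.

By (1), this sum is at most $|Z|+m_0$ at the start of phase 0. Moves do not increase it, because their sources and targets both lie in $Z$. Each burnt request decreases it by more than $1/2$.

At the start of phase $j$, a slot of $Z$ with $\mu<1-\theta$ is already lost or is light. All but $u_j$ of these slots are lost by the end of phase $j$, so there are at most $m_0+u_j$ of them. Comparing the two bounds on the sum,
$$(1-\theta)|Z|-m_0-u_j\le|Z|+m_0-\tfrac12\sum_{i<j}F_i.$$
Thus $\sum_{i<j}F_i\le2\theta C\sigma_j+4m_0+2u_j$. Adding the lost slots and using (6),
$$\sigma_j\le5m_0+2\theta C\sigma_j+2u_j\le C(10/j+12\theta)\,\sigma_j+2u_j\le\sigma_j/2+2u_j.$$
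This proves (5).

By (5) with $j=J$ and Lemma V.4,
$$CX_{J-1}\le4Cu_J\le4C^2\gamma\delta N=\gamma N/72\le\gamma M.$$
Lemma V.4 now gives $u_{J-1}=0$. Then (5) with $j=J-1$ gives $X_0=0$, which contradicts $0<d_0\le CX_0$. ∎

## Appendix C

**Proof of Lemma VI.1.** Let $E=[U]\times[R+\lceil\log U\rceil+2]$, ordered lexicographically, and let $\Lambda=O(\varepsilon^{-1}\log(UR))$ be as in Lemma B.1. For layer $i$, give every index a fresh random tuple over $[R]$ of length $D_i=\Lambda2^{2^i}$.

For $|L|\ge\varepsilon R$, a tuple has at least $\varepsilon D_i/2$ entries in $L$ with probability at least $1/2$. So, with probability at least $3/4$, every key $x$ has such a tuple $\Gamma_{(x,j)}$ for every such $L$. For each layer separately, fix tuples for which this property and the conclusion of Lemma B.1 hold.

In layer $i$, a request takes the first suitable tuple of its key for $L_i$. It probes $(i,a)$ for every entry $a\in L_i$. No name used in this layer was occupied earlier, so the index of an unserved request is spoiled.

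Let $k_i$ requests wait before layer $i$, and put $K=\varepsilon R/(20\Lambda)$. If $k_i\le K/2^{2^i}$, then $k_iD_i\le\varepsilon R/20$. Lemma B.1 then gives
$$k_{i+1}\le\Lambda k_i/D_i\le K/2^{2^{i+1}}.$$
For a small enough constant $c$ we have $k_1\le K/4$. Hence $k_{T+1}\le K/R^2<1$. ∎

**Proof of Lemma VI.2.** Two processes that keep names are live after the claims are sent. Each receives the other's claim, so their names differ.

For live $p,q$, we have $S_i^p\subseteq S_{i+1}^q$ whenever the spread of the values of every element is at most $1/(i+2)^2$. Each midpoint step at least halves the spread, and mean steps do not increase it. So (L1) holds between all levels up to $T_0$.

By the proof of Lemma IV.3, claims with indices at most $T_0$ are for distinct names. Live processes that make such claims keep their names. Now run the sieve from the set of all broadcast ids. By Lemma IV.2, a live process that is served within $T_0$ layers of this run stops at an index at most $T_0$. So fewer than $N/\lambda^6$ processes are left over.

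If more than $N/\lambda$ processes crash by the end of the mean steps, they send no claims. At least $N/\lambda$ names are then claimed by nobody.

Otherwise, at least $(1-1/\lambda)N$ processes survive the mean steps, and every mean includes all their values. The remaining values have total weight at most $1/\lambda$ in that mean. Suppose that all values lie in $[a,b]$ and that the survivors' values have mean $v$. Then every new value lies in
$$[\,v-(v-a)/\lambda,\ v+(b-v)/\lambda\,].$$
After five mean steps the spread is at most $\lambda^{-5}\le1/(T_1+2)^2$. So (L1) holds at all levels. By Lemmas IV.3 and IV.4, all live processes claim distinct names, and none is left over. ∎

## Appendix D

**Proof of Theorem VII.1.** We may assume that $\ell=3^r<N$. Put $w_i=3^{r-i}$ and $A_r=\{0,1\}$. For $i=r,\dots,1$, obtain the integer interval $A_{i-1}$ by extending $A_i$ by $w_i$ positions on each side. Then $A_i$ has diameter $w_i$, and $|A_0|=\ell+1$.

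Place the processes at $N$ consecutive positions that include $A_0$. Label the link from position $j$ to position $j'$ by the residue of $j'-j$ modulo $N$, taken in $[N]$. Give the positions in $A_0$ arbitrary increasing ids $x_1<\dots<x_{\ell+1}$. The other processes crash before sending anything.

In step $i$, the processes in $A_{i-1}\setminus A_i$ crash. Each of them reaches exactly the members of $A_i$ within distance $w_i$. Thus every member of $A_i$ hears from precisely the positions within distance $w_i$ of its own.

By induction, its state after step $i$ is a function of the sequence of ids within distance $w_1+\dots+w_i$. This function does not depend on its position. Since positions 0 and 1 output different names, there is a function $\chi$ from increasing $\ell$-tuples of ids to $[M]$ such that
$$\chi(x_1,\dots,x_\ell)\ne\chi(x_2,\dots,x_{\ell+1})\quad\text{for all }x_1<\dots<x_{\ell+1}.$$

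If $\ell>1$, define
$$\chi'(x_1,\dots,x_{\ell-1})=\{\chi(x_1,\dots,x_{\ell-1},y):y>x_{\ell-1}\}.$$
The value $\chi(x_1,\dots,x_\ell)$ belongs to $\chi'(x_1,\dots,x_{\ell-1})$ but not to $\chi'(x_2,\dots,x_\ell)$. So $\chi'$ has the same property for $(\ell-1)$-tuples, and it takes at most $2^M$ values.

After $\ell-1$ repetitions, we obtain an injective function on $[N_{max}]$. The size of its range is at most the result of exponentiating $M$ a total of $\ell-1$ times. Hence $\log^* N_{max}\le\log^*M+\ell-1$. ∎
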